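# Sharp bounds on condensation in coupled logistic-map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Janowicz and Orłowski suggest that coupled logistic-map lattices behave like Bose condensates. We prove lower bounds on the condensate fraction that hold for all nontrivial initial conditions and are uniform in the lattice size and the coupling. For a non-linear parameter $3<c\le 3.57$, the optimal bound is $(c+1)/(2(c-1))$. Explicit bounds are obtained for every $3<c<4$. As $c\to4$, the optimal bound is asymptotic to $3.137\ldots/\log(1/(4-c))$, and at $c=4$ it vanishes. The pair of dominant eigenvalues observed at maximal diffusion is traced to an exact checkerboard decoupling.

## 1. Introduction

Coupled map lattices (CMLs) are standard models of spatially extended chaos [1,2,3]. They are usually described by Lyapunov spectra, entropies and power spectra. Janowicz and Orłowski [4] proposed using the reduced density matrix of the theory of Bose gases instead. They simulated a $256\times256$ logistic lattice with five initial conditions and found off-diagonal long-range order, a dominant zero-momentum mode, and one eigenvalue of about $0.9$ or more. At maximal diffusion some initial conditions gave two eigenvalues near $1/2$, which they compared with a quasi-condensate. Related simulations appear in [5,6]. We know of no proof of these observations.

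Rigorous work on such lattices has addressed persistence and convergence to a fixed point, by comparison arguments [7,8]. These arguments confine the field to an interval $[a,b]$. Kantorovich's inequality then gives a condensate fraction of at least $4ab/(a+b)^2$. This is about $0.68$ at $c=3.7$ and $0.32$ at $c=3.9$, and it vanishes linearly in $4-c$.

In this paper we determine how small the condensate fraction can actually be. The answer is exact for $3<c\le3.57$, which contains the whole period-doubling cascade, and asymptotically exact as $c\to4$. At $c=3.5$ it is $0.900$, while the smallest value reported in [4] for a single condensate is $0.910$.

The proof uses a sub-action, also called an auxiliary function. This is a standard tool for bounding time averages [9,10,11], and ergodic optimization for single unimodal maps is studied in [12]. From Bousch [9] we take the idea of solving a cohomological equation on one half of the phase space and checking an inequality on the other. Convexity has been used in ergodic optimization by Jenkinson [13] and Gao [14]. The new step here is an explicit family of *convex* sub-actions for the logistic map. By Jensen's inequality, they remain sub-actions when the maps are coupled. No simulations are used.

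Section 2 defines the model and the measures of coherence. Section 3 proves condensation for both kinds of boundary conditions. Section 4 describes the patterns which make the bounds optimal and those which split the condensate. Section 5 contains concluding remarks.

## 2. The model

A field $\psi_t(u)\in[0,1]$ on the sites $u=(x,y)$ of an $N\times N$ box evolves by

$$
\psi_{t+1}=A f(\psi_t),\qquad f(s)=cs(1-s),\qquad (A\phi)(u)=(1-4d)\phi(u)+d\sum_{u'\sim u}\phi(u'), \tag{1}
$$

where $3<c\le4$ and $0<d\le1/4$. With periodic boundary conditions $A$ is doubly stochastic: its entries are nonnegative, and its rows and columns sum to one. With Dirichlet conditions $\psi=0$ on the border of the box.

A bar denotes the spatial mean, and $\langle\cdot\rangle$ the mean over a window of $T$ consecutive times. Put $M=\langle\overline{\psi}\rangle$ and $Q=\langle\overline{\psi^2}\rangle$. The reduced density matrix of [4] is

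$$
\rho(x,x')=\frac1{N^2Q}\Big\langle\sum_y\psi(x,y)\psi(x',y)\Big\rangle .
$$

It is positive semidefinite with trace one. Following [4,15,16], condensation is measured by three quantities:

1. The correlation function $C(r)=\sum_x\rho(x,x+r)$, with $x+r$ taken modulo $N$. It is averaged over translations, and $C(0)=1$.
2. The largest eigenvalue $W$ of $\rho$, called the condensate fraction.
3. The population $n_0=n(0)$ of the zero-momentum mode. Here $n(k)=\langle|\tilde\psi(k)|^2\rangle/(N^4Q)$, where $\tilde\psi$ is the discrete Fourier transform, so that $\sum_k n(k)=1$.

They satisfy

$$
W\ge n_0\ge M^2/Q,\qquad C(r)\ge 2n_0-1 . \tag{2}
$$

For the first chain, test $\rho$ on the constant vector and apply the Cauchy–Schwarz inequality, first in $y$ and then in $t$. The second inequality follows from $C(r)=\sum_k n(k)\cos(2\pi k_1r/N)$.

We use the notation

$$
b=c/4,\qquad a=f(b),\qquad I=[a,b],\qquad s_*=1-1/c,
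$$

$$
\hat f(s)=f(\min(s,\tfrac12)),\qquad g(s)=\tfrac12-\sqrt{(b-s)/c}.
$$

The map $\hat f$ is concave and nondecreasing. The map $g$, the inverse of the left branch of $f$, is convex and increasing. On $[0,b]$ we have $\hat f(s)\ge\min(3s/2,b)$ and $s/4\le g(s)\le 2s/3$. Superscripts on maps denote iterates, and $z_\pm=\max(\pm z,0)$.

Since $a\le s_*\le b$, we have $f(I)\subset I$. With periodic boundary conditions, a field with values in $I$ therefore keeps its values in $I$. For $c<4$, every nontrivial orbit reaches this set.

**Lemma 1.** *Let $c<4$ and $d<1/4$, with periodic boundary conditions. Suppose that $\eta=\min(a,\max f(\psi_0))>0$, and put $\gamma=\min(d,1-4d)$. Then $\psi_t$ has values in $I$ for*

$$
t\ge N+\frac{\log(a/\eta)+N\log(1/\gamma)}{\log(cb)} .
$$

*Proof.* We have $\psi_t\le b$ for $t\ge1$, and

$$
f(s)\ge\min(cbs,a)\quad(0\le s\le b),\qquad cb(1-b)=a,\qquad cb>9/4. \tag{3}
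$$

By induction, $\psi_t\ge\gamma^t\eta$ within distance $t$ of a site maximizing $f(\psi_0)$. Hence $\min\psi_N\ge\gamma^N\eta$. After that, $\min\psi_{t+1}\ge\min(cb\min\psi_t,\,a)$. ∎

For $N=256$, $c\ge3.5$, $0.01\le d\le0.24$ and initial data containing the value $1/2$, the transient lasts fewer than $1400$ steps. The averaging in [4] begins at step $2700$.

## 3. Condensation of the lattice

### 3.1. Results for periodic boundary conditions

Let $z_1=b$, $z_2=a$ and $z_{j+1}=\hat f(z_j)$ for $j\ge2$. This is the critical orbit of $f$, followed until it returns to $[1/2,b]$ and set equal to $b$ afterwards. Put

$$
S=\sum_{j\ge1}\sin^2(\pi/2^j)=1.6973\ldots,\qquad \Gamma=\tfrac43S\log4=3.137\ldots
$$

**Theorem 1.** *Let $3<c<4$, and let $w$ be any of the following numbers:*

* *(a) $w=\dfrac{c+1}{2(c-1)}$, if $c\le3.57$;*
* *(b) $w=\dfrac{c}{c-1}\,\min_{k\ge2}\dfrac{z_1+\dots+z_k}{k}$, for any $c$;*
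* *(c) $w=0.880,\ 0.840,\ 0.675$, for $c=3.6,\ 3.7,\ 3.9$ respectively;*
* *(d) $w=(1-\varepsilon)\Gamma/\log(1/(4-c))$, for any $\varepsilon\in(0,1)$ and all $c$ sufficiently close to $4$.*

*There is a constant $K$, depending only on $c$ and $w$, such that for every $N$, every $T$, every doubly stochastic coupling $A$ and every orbit with values in $I$,*

$$
W\ge n_0\ge w-K/T,\qquad C(r)\ge 2w-1-2K/T\quad\text{for all }r .
$$

In particular, all the other eigenvalues of $\rho$ together carry at most $1-w+K/T$.

For $3.57\le c\le3.9$ we have $z_1>0.89$, $z_2>0.09$, $z_3>0.3$ and $z_4>0.7$, so (b) gives $w>0.56$. Thus all three signatures of condensation hold throughout $3<c\le3.9$.

Table 1 compares the bounds with the simulations. The entry for $c=3.8$ comes from (b), with $z_1=0.95$, $z_2=0.1805$ and $z_3=0.56209\ldots$

**Table 1.** Bounds on the condensate fraction. The last row omits the two-eigenvalue cases, which are treated in Theorem 4.

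| $c$ | 3.5 | 3.6 | 3.7 | 3.8 | 3.9 |
|---|---|---|---|---|---|
| Lower bound (Theorem 1) | 0.900 | 0.880 | 0.840 | 0.765 | 0.675 |
| No lower bound can exceed (Theorem 3) | 0.900 | 0.885 | 0.871 | 0.858 | 0.694 |
| Smallest $W$ reported in [4] | 0.910 | 0.903 | 0.887 | 0.893 | 0.893 |

The first step of the proof reduces the lattice problem to an inequality in one variable.

**Lemma 2.** *Suppose that $V$ is continuous and convex on $I$, and that*

$$
\Delta(s):=s-m+V(s)-V(f(s))\ge0\qquad(s\in I). \tag{4}
$$

*Then every orbit in Theorem 1 satisfies $M^2/Q\ge cm/(c-1)-K/T$, where*

$$
K=\frac{c}{c-1}(\max V-\min V)+\frac{c}{(c-1)^2}.
$$

*Proof.* Apply Jensen's inequality to each row of $A$ and use the column sums. This gives

$$
\overline{V(\psi_{t+1})}\le\overline{V(f(\psi_t))}\le\overline{V(\psi_t)}+\overline{\psi_t}-m,
\qquad
\overline{\psi_{t+1}}=c\big(\overline{\psi_t}-\overline{\psi_t^2}\big). \tag{5}
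$$

Summing over the window, we obtain

$$
M\ge m-\frac{\max V-\min V}{T},\qquad Q\le s_*M+\frac1{cT}.
$$

Finally, $M^2/(s_*M+\delta)\ge M/s_*-\delta/s_*^2$ for $\delta\ge0$. ∎

We now construct $V$. Choose $\beta\in[0,1]$ and $0<m\le(1-\beta)/2+\beta b$. The concave function

$$
\varphi(s)=(1-\beta)s+\beta f(s)-m
$$

increases on $[0,1/2]$ and has a unique zero $\xi\in(0,1/2]$. For $0<s\le b$ define

$$
D(s)=\sum_{j\ge0}\varphi_-\big(\min(\hat f^j(s),\tfrac12)\big),\qquad
B(s)=\sum_{j\ge1}\varphi_+\big(g^j(s)\big),
$$

$$
V(s)=-\beta s+D(s)+B(s).
$$

The number of nonzero terms is bounded on compact subsets of $(0,b]$.

Each term of $D$ is the negative part of a concave nondecreasing function. Hence $D$ is convex and nonincreasing, and it vanishes for $s\ge\xi$.

Since $\varphi(g^j(s))=(1-\beta)g^j(s)+\beta g^{j-1}(s)-m$, the function $B$ is convex and nondecreasing. It vanishes for $s\le f(\xi)$. Thus $V$ is convex.

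**Lemma 3.** *This function $V$ satisfies (4) provided that*

$$
E(s):=\varphi(s)+B(s)-D(f(s))\ge0\qquad(1-\xi\le s\le b). \tag{6}
$$

*Proof.* For $0<s\le1/2$, shifting the summation indices gives

$$
D(s)-D(f(s))=\varphi_-(s),\qquad B(f(s))-B(s)=\varphi_+(s).
$$

Therefore $\Delta(s)=\varphi(s)+\varphi_-(s)-\varphi_+(s)=0$.

For $s>1/2$ we have $f(s)=f(1-s)$ and $\Delta(1-s)=0$. It follows that $\Delta(s)=U(s)-U(1-s)$, where $U(s)=s+V(s)$. The function $U$ is nondecreasing on $[\xi,b]$, so $\Delta(s)\ge0$ for $s\le1-\xi$.

For $s\ge1-\xi$ we have $D(s)=0$ and $B(f(s))=0$, so $\Delta(s)=E(s)$. ∎

We shall use three facts about (6):

* $E(s)\ge0$ whenever $\varphi(s)\ge0$ and $f(s)\ge\xi$.
* $B(s)\ge\varphi(g(s))$.
* The function $H(s)=\varphi(s)-D(f(s))$ is concave.

**Proof of Theorem 1.** By (2) and Lemma 2, it suffices to satisfy (4) with some $m\ge(c-1)w/c$.

*Part (a).* Take

$$
m=\frac{c+1}{2c},\qquad h=\tfrac12\sqrt{(c+1)(c-3)}<0.807,\qquad \beta=\frac1{2h}.
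$$

In the coordinate $v=c(s-m)$ the map $f$ becomes $G(v)=h^2-v-v^2$. Its critical point is $v=-1/2$, and its 2-cycle $p_\pm$ is at $v=\pm h$. Moreover $c\varphi=\beta P$, where

$$
P(v)=2hv+G(v)-v=h^2-2(1-h)v-v^2 .
$$

Direct expansion gives $G(h-2)=3h-2$ and

$$
P(-h)=P(3h-2)=2h(1-h)>0,
$$

$$
P(v)+P(G(v))=(h-v)(h+v)^2(2-h+v). \tag{7}
$$

The right side of (7) is nonnegative for $h-2\le v\le h$.

Suppose first that $h\le1/2$. Here we use the simpler convex function $V=-\beta s+\varphi_-(s)$, for which

$$
\Delta(s)=\varphi_+(s)-\varphi_-(f(s)).
$$

The left end of $I$ has coordinate $\alpha=-\frac14-(h^2+\frac14)^2\in[-\frac12,0)$, and $P(\alpha)>0$. For $\alpha\le v\le h$, identity (7) gives $\Delta\ge0$. For $v>h$ we have $G(v)\in[\alpha,-h]$, where $P\ge0$ by concavity. So again $\Delta\ge0$.

Now let $h>1/2$. Then $\beta<1$ and $\xi<p_-<1/2$, and we check (6). Given $s\in[1-\xi,b]$, let $v\le-1/2$ be the coordinate of $g(s)$, so that $s$ has coordinate $G(v)$. There are three cases.

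(i) Let $v<h-2$. Then $G(v)<3h-2<h$. Hence $\varphi(s)\ge0$ by concavity and $f(s)\ge p_->\xi$, so $E(s)\ge0$.

(ii) Let $h-2\le v\le-h$. Then $f(s)\ge p_-$, so $D(f(s))=0$. By (7), $E(s)\ge\varphi(g(s))+\varphi(s)\ge0$.

(iii) Let $-h\le v\le-1/2$. Write

$$
\theta=h-\tfrac12,\qquad v=-\tfrac12-\tau,\qquad e=\theta^2-\tau^2,\qquad \kappa=(2+2\theta)e+e^2,
$$

with $0\le\tau\le\theta<0.307$. Then

$$
G(v)=h+e,\qquad G^2(v)=-h-\kappa,\qquad G^3(v)=h-2\theta\kappa-\kappa^2 .
$$

Since $\kappa<0.26$, we have $G^3(v)>-h$. Only the first term of $D(f(s))$ can therefore be nonzero, and

$$
E(s)\ge\varphi(g(s))+\varphi(s)+\min\{0,\varphi(f(s))\}.
$$

In view of (7), it remains to prove that

$$
P(v)+P(G(v))+P(G^2(v))=\tfrac12-2\theta\tau-(1+8\theta+8\theta^2)e-(1+4\theta)e^2-\kappa^2
$$

is nonnegative. For fixed $\tau$ the right side decreases in $\theta$, so we may put $\theta=0.307$. It is then at least

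$$
\tfrac12-0.614\tau-4.21e-9.563e^2\ \ge\ 0.018-0.614\tau+6\tau^2-9.6\tau^4 .
$$

For $\tau\le0.1$ this is at least $0.018-0.614\tau+5.9\tau^2$, which has negative discriminant. For $0.1\le\tau\le0.307$ it is at least $0.018-0.614\tau+5\tau^2$, which is positive at $0.1$ and increasing beyond it.

*Part (b).* Take $\beta=1$ and $m=\min_{k\ge2}(z_1+\dots+z_k)/k$, so that $f(\xi)=m$.

We have $a\le m\le(a+b)/2\le s_*$. The last inequality holds because $s+f(s)$ decreases on $[s_*,b]$. Now

$$
E(s)\ge J(s):=s+f(s)-2m-\sum_{j\ge1}\big(m-\hat f^j(f(s))\big)_+,
$$

and $J$ is concave. Since $f(1-\xi)=m\le f(s_*)$, we have $1-\xi\ge s_*$, and so $J(1-\xi)=1-\xi-m\ge0$. Since $z_j$ is nondecreasing for $j\ge2$,

$$
J(b)=\min_{k\ge2}\sum_{j=1}^k(z_j-m)=0 .
$$

Concavity now gives (6).

*Part (c).* For any $\tau>0$ we have $g(s)\ge(1-\tau)/2-(b-s)/(2c\tau)$. Hence $E$ is bounded below by the concave function

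$$
J_\tau(s)=H(s)+\beta s-m+(1-\beta)\Big[\frac{1-\tau}2-\frac{b-s}{2c\tau}\Big].
$$

Table 2 shows that $J_\tau$ is positive at both ends of each listed interval, and therefore throughout it.

**Table 2.** Verification of (6). The values of $J_\tau$ are rounded down. In each row $D(f(s_0))=0$.

| $c$ | $\beta$ | $m$ | $[s_0,s_1]$ | $\tau$ | $D(f(s_1))$ | $J_\tau(s_0)$ | $J_\tau(s_1)$ |
|---|---|---|---|---|---|---|---|
| 3.6 | 2/3 | 0.636 | [0.8, 0.88] | 0.1 | 0 | 0.0157 | 0.0021 |
| 3.6 | 2/3 | 0.636 | [0.88, 0.9] | 0.048 | 0.00234… | 0.0008 | 0.0003 |
| 3.7 | 0.8 | 0.613 | [0.8, 0.925] | 0.04 | 0 | 0.0591 | 0.0003 |
| 3.9 | 0.3 | 0.502 | [0.9, 0.975] | 0.02 | 0.34111… | 0.0077 | 0.0014 |

At the leftmost endpoint $s_0$ for each $c$, we have $f(s_0)\ge\xi$, and $\varphi(s_0)$ equals $0.0146\ldots$, $0.0206$ and $0.2333$ respectively. Thus $\varphi(s)\ge0$ and $f(s)\ge\xi$ on $[1-\xi,s_0]$, which completes (6).

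*Part (d).* Put $\ell=\log(1/(4-c))$, and take $\beta=0$ and $\xi=m=(1-\varepsilon)S\log4/\ell$.

As $c\to4$, the interval $[1-m,b]$ shrinks to the point $1$. On it, $g^j(s)\to\sin^2(\pi/2^{j+1})$ uniformly, for each fixed $j$. Therefore $\varphi(s)+B(s)\ge S-o(1)$.

Each term of $D(f(s))$ is at most $m$. We have $f(s)\ge a=c^2(4-c)/16$, and $f$ multiplies every value below $m$ by at least $c(1-m)$. The number of nonzero terms is thus at most $(1+o(1))\ell/\log4$. It follows that $E(s)\ge\varepsilon S-o(1)>0$. Since $c/(c-1)\ge4/3$, the proof is complete. ∎

The finite-time correction is explicit. At $c=3.5$, for example, $D(a)=0$ and $B(b)<0.11$, which gives $K<1.2$. For the 300-step window of [4] the correction is below $0.004$.

### 3.2. Results for Dirichlet boundary conditions

An absorbing border changes the bounds only by a surface term.

**Theorem 2.** *Let $c$ and $w$ be as in Theorem 1, and let $0<d<1/4$. Impose Dirichlet conditions, and suppose that $f(\psi_0)$ is not identically zero. Then, for all windows that start sufficiently late,*

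$$
W\ge n_0\ge w-K'\Big(\frac1T+\frac1N\Big),\qquad C(r)\ge2w-1-2K'\Big(\frac1T+\frac1N\Big),
$$

*where $K'$ depends only on $c$ and $w$.*

*Proof.* As in Lemma 1, the field eventually becomes positive at every interior site. Fix a site $u$ at distance at least $2$ from the border. Define

$$
\omega(u+(i,j))=\cos(\pi i/4)\cos(\pi j/4)\quad\text{for }|i|,|j|\le1,
$$

and $\omega=0$ elsewhere. On this $3\times3$ block $A\omega=\lambda\omega$, with $\lambda=1-4d+4d/\sqrt2\ge1/\sqrt2$.

If $\psi_t\ge\delta\omega$ with $0<\delta\le1-b$, then (3) gives $\psi_{t+1}\ge cb\lambda\delta\omega$. Since $cb\lambda>1$, we have $\psi_t\ge(1-b)\omega$ for all large $t$, and so $f(\psi_t(u))\ge a$. One step later, the field has values in $I$ on the set $\Omega$ of sites at distance at least $3$ from the border.

Apply Jensen's inequality at those sites whose neighbours all lie in $\Omega$. Only $O(N)$ sites are omitted or receive total weight less than one. Hence

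$$
\sum_\Omega V(\psi_{t+1})\le\sum_\Omega\big(V(\psi_t)+\psi_t-m\big)+O\big(N\max_I|V|\big).
$$

The second relation in (5) also holds up to $O(1/N)$. The proof of Lemma 2 and the inequalities (2) now give the result. ∎

## 4. Large-scale patterns and the limits of condensation

Throughout this section the boundary conditions are periodic. Define the worst-case condensate fraction by

$$
W_{\min}(c,d)=\liminf_{T\to\infty}\ \inf W ,
$$

where the infimum runs over all $N$ and all orbits of (1) with values in $I$ and $Q>0$. The lattice size may thus grow before the averaging time does, as in a thermodynamic limit.

The bounds are approached by broad stripes that oscillate out of phase. Domains of this kind have been familiar since Kaneko's work [1].

**Theorem 3.** *For every $0<d\le1/4$:*

* *(a) $W_{\min}=(c+1)/(2(c-1))$ for $3<c\le3.57$. The corresponding bound $2/(c-1)$ on $C(r)$ is also optimal.*
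* *(b) The middle row of Table 1 bounds $W_{\min}$ from above.*
* *(c) $W_{\min}\sim\Gamma/\log(1/(4-c))$ as $c\to4$, uniformly in $d$, and $W_{\min}(4,d)=0$.*

*Proof.* The lower bounds are given by Theorem 1.

For the upper bounds, let $\zeta_0,\dots,\zeta_{n-1}$ be a cycle of $f$ in $(0,1)$, with indices modulo $n$ and mean $\mu$. It lies in $I$ by (3), and its mean square is $s_*\mu$. Take $N=nL$ and $\psi_0(x,y)=\zeta_{\lfloor x/L\rfloor}$, and let $T$ be a multiple of $n$.

The influence of an interface travels at most one site per step. All but $O(nT)$ columns therefore follow the cycle exactly during the first $T$ steps. As $L\to\infty$, the matrix $\rho$ differs by $o(1)$ in Hilbert–Schmidt norm from the matrix with entries

$$
\frac1{Ns_*\mu}\cdot\frac1n\sum_{t=0}^{n-1}\zeta_{\lfloor x/L\rfloor+t}\,\zeta_{\lfloor x'/L\rfloor+t}.
$$

These entries are positive, and every row sums to $\mu/s_*$. Hence $W\to\mu/s_*$, and

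$$
W_{\min}\le \frac{c\mu}{c-1}. \tag{8}
$$

For the 2-cycle, $\mu=(c+1)/(2c)$, and $C(N/2)\to2p_+p_-/(p_+^2+p_-^2)=2/(c-1)$. This proves (a), and also (b) for $c\le3.8$.

At $c=3.9$, the function $f^3(s)-s$ changes sign between $0.448$ and $0.449$. The resulting 3-cycle has sum less than $0.449+0.9649+0.1338$, so (8) gives $W_{\min}<0.694$.

For (c), take $n=\lfloor\log_4(b/(1-b))\rfloor$ if $c<4$, and any $n$ if $c=4$. Then $g^n(b)\ge4^{-n}b\ge1-b$. By the intermediate value theorem, some $s\in(1/2,b]$ satisfies $1-s=g^n(s)$. The points

$$
s,\ g^{n-1}(s),\ \dots,\ g(s)
$$

form an $n$-cycle. Their sum is at most $\sum_{j\ge0}g^j(b)$. This series equals $S$ at $c=4$, and it tends to $S$ as $c\to4$ by dominated convergence. Inequality (8) gives both assertions, on letting $n\to\infty$ when $c=4$. ∎

In the weak-coupling limit the same constants are also optimal when $T\to\infty$ is taken first. This follows by the usual continuation from the uncoupled lattice [17]. For any $N$ divisible by $n$, the field $\psi_t(x,y)=\zeta_{x+t}$ solves (1) if

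$$
\zeta_{i+1}=(1-2d)f(\zeta_i)+d f(\zeta_{i-1})+d f(\zeta_{i+1}).
$$

None of the cycles used above has multiplier $1$: the multiplier is $1-4h^2$ for the 2-cycle and negative for the others. The implicit function theorem therefore continues each cycle to small $d>0$. Over full periods the resulting wave has $W=\mu_d/s_*$ exactly, where its mean $\mu_d$ tends to $\mu$ as $d\to0$.

A different pattern occurs at $d=1/4$, where a site no longer contributes to its own next value. For even $N$, the fields on the two space-time checkerboards, $x+y+t$ even and $x+y+t$ odd, evolve independently.

**Theorem 4.** *Let $d=1/4$, let $N$ be even, and let $c,w,K$ be as in Theorem 1. Consider windows that start sufficiently late.*

* *(a) If $f(\psi_0)$ is nonzero somewhere on each of the two checkerboard classes, the conclusions of Theorem 1 hold.*
* *(b) If it is nonzero on exactly one class, then $\rho$ has two eigenvalues that are each at least $(w-K/T)/2$. All the others together carry at most $1-w+K/T$.*

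*Proof.* Repeat the proof of Lemma 1 on each occupied checkerboard, with $\gamma=1/4$ and walks of exactly $t$ steps. The field on that checkerboard eventually has values in $I$. This proves (a).

In case (b) the other checkerboard is identically zero for $t\ge1$. The coupling is doubly stochastic between the successive sets of $N^2/2$ occupied sites. Lemma 2 therefore gives $M'^2/Q'\ge w-K/T$, where primes denote means over occupied sites.

Two sites in the same row at odd distance are never occupied together. Thus $\rho$ is the direct sum of an even-column block and an odd-column block.

At every step, each site sends half of $f(\psi)$ to even columns and half to odd columns. Each set of columns therefore holds half of the total mass, spread over $N/2$ rows. By the Cauchy–Schwarz inequality, the Rayleigh quotient of the constant vector in either block is at least

$$
\frac2N\cdot\frac{(2/N)(N^2M'/4)^2}{(N^2/2)Q'}=\frac{M'^2}{2Q'} .
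$$

The last assertion follows because $\rho$ has trace one. ∎

The point seeds of types (A) and (B) in [4] occupy a single class. These are the initial conditions for which two eigenvalues were found there when $c<4$. At $c=3.5$, Theorem 4 gives the lower bound $0.45$ for each eigenvalue, up to the finite-time correction. The reported periodic values are $0.499$ and $0.457$.

## 5. Concluding remarks

Condensation in the logistic lattice follows from two facts. The dynamics ties the second moment of the field to its mean, and a convex sub-action keeps the mean large. Neither fact involves the geometry of the coupling, so the bound on $n_0$ holds in any dimension and for doubly stochastic nonlocal or time-dependent couplings.

The condensate is carried by the positive mean of the field. It does not imply synchronization, since the extremal stripes oscillate out of phase and still have $W=0.9$ at $c=3.5$. Likewise, the two dominant eigenvalues at $d=1/4$ come from an empty checkerboard. They merge into a single condensate once the other class receives an arbitrarily small seed.

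Two questions remain open. For fixed $c$ between $3.57$ and $4$, we have only upper and lower bounds on $W_{\min}$. At $c=4$, Theorem 3 excludes a positive bound valid for all orbits and lattice sizes. The values near $0.9$ found there in [4] must therefore depend on the choice of initial data or on the finite size, and we do not prove them.
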